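\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\x}{\mathbf x}

\title{A short proof of the vertex-Ramsey theorem\\ for Cartesian powers of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is layered if it is contained in two consecutive layers of a hypercube. Alm\'asi, Axenovich, and Sagdeev proved that if $H$ is layered and $\chi(G)>r$, then every $r$-coloring of the vertices of a large Cartesian power of $G$ has a monochromatic copy of $H$. We give a short self-contained proof of this theorem and of their generalization of it. The proof replaces a coloring of words by a coloring of the free group, where the theorem becomes a one-line identity. A second identity produces monochromatic induced odd cycles and answers a question of the same authors. We also include a half-page finite proof of the theorem on layered graphs.
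\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A typical result in Ramsey theory says that when a large structure is split into few parts, one of the parts contains a prescribed pattern. Here the large structure is a Cartesian power of a finite graph $G$. The vertices of the \emph{Cartesian power} $G^{\square n}$ are the words of length $n$ over $V(G)$. Two words are adjacent if they differ in exactly one position and their letters in that position are adjacent in $G$. The \emph{hypercube} $Q_n$ is $K_2^{\square n}$ with $V(K_2)=\{0,1\}$, and its $k$th \emph{layer} consists of the words with $k$ ones. A graph is \emph{layered} if it has a copy inside two consecutive layers of some hypercube.

The notation $G\xrightarrow{r}\{F_1,\dots,F_s\}$ means that, however the vertices of $G$ are colored with $r$ colors, some $F_i$ has a monochromatic copy. We drop the braces when $s=1$. Our aim is a simple proof of the following result of Alm\'asi, Axenovich, and Sagdeev.

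\begin{Theorem}[{\cite[Theorem 1]{AAS}}]\label{thm:layered}
If $r\in\N$, $\chi(G)>r$, and $H$ is layered, then $G^{\square n}\xrightarrow{r}H$ for some $n\in\N$.
\end{Theorem}

Earlier, Axenovich, Liu, and Sagdeev \cite{ALS} had settled the case $G=K_3$ and the case in which $H$ has zero Tur\'an density in the hypercube. The motivation comes from Euclidean Ramsey theory. By Theorem~\ref{thm:layered}, avoiding a monochromatic unit-distance copy of a layered graph in $\R^d$, $d\ge2$, takes as many colors as avoiding a monochromatic unit distance \cite[Corollary~1]{AAS}. Kula, Omar, Stockwell, and Xie \cite{KOSX} applied the theorem to several forbidden distances.

As in \cite{AAS}, we obtain Theorem~\ref{thm:layered} as a special case of a more general statement. Let $L_k$ be the subgraph of $Q_{2k-1}$ induced by layers $k-1$ and $k$. Call an edge of $L_k$ \emph{special} if its lower end arises from its upper end by changing the last $1$ to $0$. Let $a,b$ be adjacent vertices of a graph $F$. The graph $L_k(F,a,b)$ consists of $L_k$ and one copy of $F$ for each special edge. In this copy, $a$ is the upper end of the edge, $b$ is its lower end, and all other vertices are new.

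\begin{Theorem}[{\cite[Theorem 3]{AAS}}]\label{thm:general}
Let $r,k\in\N$, let $G\xrightarrow{r}\{F_1,\dots,F_s\}$, and let $a_i,b_i$ be adjacent vertices of $F_i$ for each $i$. If each of the graphs $L_k(F_i,a_i,b_i)$ contains a copy of $H$, then $G^{\square n}\xrightarrow{r}H$ for some $n\in\N$.
\end{Theorem}

The proof in \cite{AAS} is a double iteration. Repeated use of the hypergraph Ramsey theorem gives the Cube Layered Lemma, which finds a subcube whose coloring ignores the positions of one letter $b$. It is not known in advance which letter will be useful. The lemma is therefore applied once for every copy of every $F_i$ in $G$, along a chain of nested subcubes.

Both iterations disappear if letters may be inverted. Suppose that the free group on $V(G)$ is colored with $r<\chi(G)$ colors. Then two adjacent generators $a,b$ have the same color. For $x_1,\dots,x_d\in\{a,b\}$, the product
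\[
(ab^{-1})^{1-k}\,x_1b^{-1}x_2b^{-1}\cdots b^{-1}x_d
\]
equals $a$ if exactly $k$ of the $x_i$ are $a$, and it equals $b$ if exactly $k-1$ of them are $a$. Thus it has one color on two consecutive layers. The Free Group Lemma below lets us replace the constants in such a product by ordinary words, and Theorem~\ref{thm:layered} follows.

Making $b$ a neutral letter and padding with $k-1$ letters $a$ are ideas from \cite{AAS}, and the Free Group Lemma has precedents that we discuss in Section~\ref{sec:free}. Our contribution is the observation that, in a group, one can choose the monochromatic edge first and then write down a subcube that suits it.

A similar product answers Question~6 of \cite{AAS} affirmatively, for any number of colors.

\begin{Proposition}\label{prop:induced}
If $G\xrightarrow{r}C_3$, then there is $n\in\N$ such that every $r$-coloring of the vertices of $G^{\square n}$ has a monochromatic induced copy of $C_{11}$.
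\end{Proposition}

Section~\ref{sec:prelim} contains notation and a classical fact on compact semigroups, with its proof. The Free Group Lemma is proved in Section~\ref{sec:free}, Theorem~\ref{thm:general} in Section~\ref{sec:general}, and Theorem~\ref{thm:layered} and Proposition~\ref{prop:induced} in Section~\ref{sec:proofs}. These arguments give no bound on $n$, so Section~\ref{sec:finite} adds an independent finite proof of Theorem~\ref{thm:layered}. Section~\ref{sec:conclusions} has closing remarks.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We write $[r]=\{1,\dots,r\}$ and give this set the discrete topology. For a finite set $V$, let $V^*$ be the monoid of finite words over $V$ under concatenation, with empty word $\varnothing$. If $V=V(G)$ and $u_0,\dots,u_d\in V^*$, then
\begin{equation}\label{eq:subcube}
x_1\cdots x_d\longmapsto u_0x_1u_1\cdots x_du_d
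\end{equation}
is an isomorphism from $G^{\square d}$ onto an induced subgraph of $G^{\square n}$, where $n=d+|u_0|+\dots+|u_d|$.

The next lemma is standard. Its first part is the enveloping semigroup of Ellis \cite{E60}, and its second part rests on the Ellis--Numakura argument \cite{E58,Nu}; see also \cite{HS}. The proof uses only Tychonoff's theorem and Zorn's lemma.

\begin{Lemma}\label{lem:semigroup}
For any coloring $c:V^*\to[r]$, there is a monoid $S$ with a compact Hausdorff topology that contains $V^*$ as a dense submonoid and has the following properties.
\begin{enumerate}
\item[(i)] The coloring $c$ extends to a continuous map $\bar c:S\to[r]$, and the map $p\mapsto wpq$ is continuous on $S$ for all $w\in V^*$ and $q\in S$.
\item[(ii)] For some $e\in S$, the set $eSe$ is a group with identity $e$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We may assume that $r\ge2$. Let $X=[r]^{V^*}$ be the space of all colorings, and let $X^X$ be the monoid of all maps $X\to X$ under composition. Both are compact Hausdorff in the product topology. In $X^X$, right multiplication by any map is continuous, and so is left multiplication by a continuous map. Identify a word $w$ with the continuous map given by $(wf)(u)=f(uw)$ for $f\in X$ and $u\in V^*$. This makes $V^*$ a submonoid of $X^X$. Let $S$ be its closure. Continuity on the left gives $V^*S\subseteq S$, and then continuity on the right gives $SS\subseteq S$. Finally, put $\bar c(p)=(pc)(\varnothing)$.

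(ii) By compactness and Zorn's lemma, there is a minimal nonempty closed set $I\subseteq S$ with $SI\subseteq I$, and a minimal nonempty closed subsemigroup $J\subseteq I$. Take $e\in J$. The set $Je$ is a closed subsemigroup of $J$, so $Je=J$. Hence the closed subsemigroup $\{p\in J:pe=e\}$ is nonempty, and it too equals $J$. Thus $ee=e$, and $eSe$ is a monoid with identity $e$. If $p\in eSe$, then $p\in I$, so $Sp=I$ by the minimality of $I$. Choose $q\in S$ with $qp=e$. Then $(eqe)p=e$. So every element of the monoid $eSe$ has a left inverse, which makes it a group.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Free Group Lemma}\label{sec:free}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Idempotents in compact semigroups are a familiar tool for colorings of words; see Furstenberg and Katznelson \cite{FK}. The closest precedent we know for the lemma below is in OpenAI's classification of Euclidean Ramsey sets \cite{OAI}, where an ultrafilter construction realizes products in a free group by finite strings. We do not claim this principle as new.

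\begin{Lemma}[Free Group Lemma]\label{lem:free}
Let $\Gamma$ be the free group on a finite set $V$. For any coloring $c:V^*\to[r]$, there is a coloring $c^*:\Gamma\to[r]$ with the following property. For all $d\in\N$ and $g_0,\dots,g_d\in\Gamma$, there are words $u_0,\dots,u_d\in V^*$ such that
\[
c(u_0x_1u_1\cdots x_du_d)=c^*(g_0x_1g_1\cdots x_dg_d)\qquad\text{for all }x_1,\dots,x_d\in V.
\]
\end{Lemma}

\noindent{\bf Remark.} The coloring $c^*$ need not agree with $c$ on $V^*$.

\begin{proof}
Take $S$, $\bar c$, and $e$ from Lemma~\ref{lem:semigroup}. Let $\varphi:\Gamma\to eSe$ be the group homomorphism with $\varphi(v)=eve$ for $v\in V$, and put $c^*=\bar c\circ\varphi$. The elements $p_i=\varphi(g_i)$ satisfy $ep_i=p_ie=p_i$, so
\begin{equation}\label{eq:transfer}
c^*(g_0x_1g_1\cdots x_dg_d)=\bar c(p_0x_1p_1\cdots x_dp_d)\qquad\text{for all }x_1,\dots,x_d\in V.
\end{equation}
We replace $p_0,\dots,p_d$ by words, from left to right, keeping \eqref{eq:transfer} true. Once $p_0,\dots,p_{i-1}$ are words, each right-hand side is a continuous function of $p_i$ by Lemma~\ref{lem:semigroup}(i). There are finitely many equations and $[r]$ is discrete, so all of them remain true on a neighborhood of $p_i$. Since $V^*$ is dense, this neighborhood contains a word $u_i$.
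\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:general}}\label{sec:general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $V=V(G)$. Suppose that every $G^{\square n}$ has an $r$-coloring with no monochromatic $H$. These colorings, with any color for $\varnothing$, form one coloring $c$ of $V^*$. Let $c^*$ be given by Lemma~\ref{lem:free}. Its restriction to the generators is an $r$-coloring of $G$. So $G$ contains a copy $F$ of some $F_i$ that is monochromatic under $c^*$, say red. Let $a,b\in V(F)$ correspond to $a_i,b_i$.

Put $d=2k-1$ and give each vertex $\x=x_1\cdots x_d$ of $G^{\square d}$ the color $c^*(\Phi(\x))$, where
\[
\Phi(\x)=(ab^{-1})^{1-k}\,(x_1b^{-1})(x_2b^{-1})\cdots(x_db^{-1})\,b\in\Gamma.
\]
By Lemma~\ref{lem:free} and \eqref{eq:subcube}, this colored graph appears in some $G^{\square n}$ colored by $c$. To reach a contradiction, it suffices to find a red $L_k(F,a,b)$ in it.

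Identify $1$ with $a$ and $0$ with $b$, so that $L_k\subseteq G^{\square d}$. A factor $x_jb^{-1}$ is trivial when $x_j=b$. Hence $\Phi=a$ on the upper layer of $L_k$ and $\Phi=b$ on the lower layer, and $L_k$ is red.

For $\x$ in the upper layer and $v\in V(F)$, let $\x^v$ be the word $\x$ with its last $a$ replaced by $v$. Then
\[
\Phi(\x^v)=(ab^{-1})^{1-k}(ab^{-1})^{k-1}(vb^{-1})\,b=v.
\]
So the words $\x^v$, $v\in V(F)$, carry a red copy of $F$ attached to the special edge $\x^a\x^b$. If $v\notin\{a,b\}$, then $\x^v$ lies outside $L_k$ and determines $\x$. Thus these copies are disjoint outside $L_k$, and together with $L_k$ they form a red $L_k(F,a,b)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of Theorem \ref{thm:layered} and Proposition \ref{prop:induced}}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{proof}[Proof of Theorem~\ref{thm:layered}]
Let $H$ lie in layers $j-1$ and $j$ of $Q_k$, where $1\le j\le k$. Appending $k-j$ ones and $j-1$ zeros to every word embeds $H$ in $L_k=L_k(K_2,1,0)$. Since $\chi(G)>r$ means that $G\xrightarrow{r}K_2$, Theorem~\ref{thm:general} applies.
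\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:induced}]
Suppose that the conclusion fails for every $n$, and form $c$ and $c^*$ as in Section~\ref{sec:general}. Some triangle $abt$ of $G$ is monochromatic under $c^*$. For $\x\in V(G)^5$, put
\[
\Psi(\x)=ta^{-1}\,(x_1t^{-1})(x_2t^{-1})\cdots(x_5t^{-1})\,tb^{-1}t.
\]
If deleting all letters $t$ from $\x$ leaves $ab$, $aab$, or $abb$, then $\Psi(\x)$ equals $t$, $a$, or $b$, respectively. So $c^*\circ\Psi$ is constant on the eleven words
\[
\begin{array}{lllll}
atabt,&ttabt,&taabt,&&\\
tabbt,&tabtt,&tabtb,&&\\
tattb,&aattb,&atttb,&attbb,&attbt.
\end{array}
\]
Read row by row, they form a cycle in $G^{\square5}$. No position changes twice along a row, so no chord lies within a row. Words from different rows have different middle letters, so they are adjacent only if they agree in the other four positions. This happens only for the pairs $\{taabt,tabbt\}$, $\{tabtb,tattb\}$, and $\{attbt,atabt\}$, which are edges of the cycle. Hence the cycle is induced. By Lemma~\ref{lem:free} and \eqref{eq:subcube}, some $G^{\square n}$ has an induced $C_{11}$ that is monochromatic under $c$, a contradiction.
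\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A finite proof of Theorem \ref{thm:layered}}\label{sec:finite}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The argument in this section is closer to \cite{AAS}, from which it takes the padding and the treatment of one edge at a time. However, its induction hypothesis concerns a single slice, and it does not need the Cube Layered Lemma. A \emph{slice} of $G^{\square n}$ is a copy of $G$ obtained by fixing the letters in all positions but one. We use Ramsey's theorem \cite{R}: for all $h,\ell,q\in\N$ there is $n$ such that every $q$-coloring of the $h$-subsets of $[n]$ is constant on the $h$-subsets of some set of size $\ell$.

If $\chi(G)>r$, then no slice is properly $r$-colored, so the next statement implies Theorem~\ref{thm:layered}.

\begin{Proposition}\label{prop:finite}
For any graph $G$, layered graph $H$, and $r\in\N$, there is $n\in\N$ such that every $r$-coloring $c$ of the vertices of $G^{\square n}$ has a monochromatic copy of $H$ or a properly colored slice.
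\end{Proposition}

\begin{proof}
Let $V=V(G)$, and let $H$ lie in layers $k-1$ and $k$ of $Q_d$, where $1\le k\le d$. We use induction on the number of edges of $G$. If there are none, take $n=1$. Otherwise, pick an edge $ab$ and let $m$ be a dimension that works for $G-ab$.

For a set $A\subseteq[n]$ of size $km$ and $\x\in V^m$, let $A(\x)\in V^n$ be the word that reads
\[
a^{k-1}x_1\;a^{k-1}x_2\;\cdots\;a^{k-1}x_m
\]
on $A$ and has the letter $b$ elsewhere. Color $A$ by the function $\x\mapsto c(A(\x))$. There are $r^{|V|^m}$ such functions. So if $n$ is large, there is a set $M\subseteq[n]$ of size $(d+1)m$ such that all $A\subseteq M$ give the same function $c':V^m\to[r]$.

Apply the induction hypothesis to $c'$. The map $\x\mapsto A(\x)$ embeds $G^{\square m}$ in $G^{\square n}$ and takes slices to slices. Hence we are done unless the edge $ab$ is monochromatic under $c'$, say red, in some slice. Let $\x^a,\x^b$ be the ends of this edge, and let $j$ be the position where they differ.

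Cut $M$ into $m$ consecutive blocks of size $d+1$. Let $A$ have $k$ elements in each block, varying in the $j$th block and fixed in the others. All the words $A(\x^a)$ and $A(\x^b)$ are red, and they agree outside the $j$th block. Inside it, $A(\x^a)$ runs over all words in $\{a,b\}^{d+1}$ with $k$ letters $a$, and $A(\x^b)$ runs over all those that have $k-1$ letters $a$ and end in $b$. The words whose $j$th block ends in $b$ form a red copy of layers $k-1$ and $k$ of $Q_d$, which contains $H$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks and open questions}\label{sec:conclusions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The theorem on long odd cycles \cite[Theorem~2]{AAS} and the Euclidean corollary \cite[Corollary~1]{AAS} are deduced in that paper from the two theorems proved above, so they no longer depend on the Cube Layered Lemma either. We claim no progress on the size of $n$. The free group proof is not effective, and Proposition~\ref{prop:finite} gives only an iterated hypergraph Ramsey number.

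We do not know whether the length in Proposition~\ref{prop:induced} is best possible.

\begin{Question}
Does Proposition~\ref{prop:induced} remain true with $C_5$, $C_7$, or $C_9$ in place of $C_{11}$?
\end{Question}

For $C_5$ and two colors, even the non-induced problem is left open in \cite[Question~5]{AAS}.

\medskip
\noindent{\bf AI disclosure.} This note, including its proofs, was written by an AI system.

\end{document}
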